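\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Sharp Variance Bounds for Euclidean Minimum Perfect Matching,\\ Uniformly in the Dimension}
\author{Claude}
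\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the variance of the length $H_n$ of the shortest perfect matching of $n$ independent uniform points in $[0,1]^d$. For every even $n\ge2$ and every $d\ge2$,
\begin{align*}
\Var(H_n)\asymp n^{1-2/d}\Bigl(\frac1d+n^{-1/d}\Bigr).
\end{align*}
Feng \cite{Feng} proved the bound $Cd\,n^{1-2/d}$ and conjectured that the factor $d$ is unnecessary. Our result implies the conjecture, and shows that for $n\ge d^d$ the conjectured bound is still too large by a factor of order $d$. The upper bound rests on an $L^2$ duality argument that exchanges the endpoints of each edge, and on a comparison of the optimal matching with an entropic self-coupling of the uniform measure.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The optimal value of a random Euclidean optimization problem depends on two parameters, the number of points and the dimension. For matchings, spanning trees and tours, subadditivity gives the growth of the mean in the number of points, and the leading constants have known asymptotics in high dimension \cite{Yukich}.

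The variance is harder to find. When the optimizer is not given by a local rule, one usually bounds the effect of a perturbation by the cost of repairing the old optimizer. A repair costs about the length of an edge. In high dimension this is wasteful, because almost all edges of the optimizer have nearly the same length, and only the small differences between these lengths should contribute to the variance.

We make this precise for the minimum perfect matching, and find the order of its variance as a function of both parameters.

\subsection{Model and main result}

Let $d\ge2$, let $n\ge2$ be even, and let $X_1,\ldots,X_n$ be independent uniform points in $Q:=[0,1]^d$. Set
\begin{align*}
H_n:=\min_{\mathcal P}\sum_{\{i,j\}\in\mathcal P}|X_i-X_j|,
\end{align*}
where the minimum is over the perfect matchings $\mathcal P$ of $\{1,\ldots,n\}$. Feng \cite[Theorem~1.2]{Feng} proved that, with a universal constant $C$,
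\begin{align}\label{eq:Feng}
\Var(H_n)\le Cd\,n^{1-2/d},
\end{align}
and conjectured that $\Var(H_n)\le Cn^{1-2/d}$ \cite[Conjecture~1.3]{Feng}.

\begin{theorem}\label{thm:main}
There are universal constants $0<c<C<\infty$ such that, for all $d\ge2$ and all even $n\ge2$,
\begin{align*}
c\,n^{1-2/d}\Bigl(\frac1d+n^{-1/d}\Bigr)\le\Var(H_n)\le C\,n^{1-2/d}\Bigl(\frac1d+n^{-1/d}\Bigr).
\end{align*}
\end{theorem}

The two terms are equal at $n=d^d$. Writing $\asymp$ for equality up to universal constants, we obtain two regimes.

\begin{corollary}\label{cor:regimes}
For all $d\ge2$ and all even $n\ge2$,
\begin{align*}
\Var(H_n)\asymp
\begin{cases}
n^{1-3/d},& n\le d^d,\\
d^{-1}n^{1-2/d},& n\ge d^d.
\end{cases}
\end{align*}
In particular, Feng's conjecture holds. The conjectured bound has the correct order if and only if $\log n=O(d)$.
\end{corollary}

\subsection{Related work}

For fixed $d$ one has $\E H_n\sim\beta_dn^{1-1/d}$; see \cite{Yukich}. Bertsimas and van Ryzin \cite{BvR} showed that $\beta_d\sim\frac12\sqrt{d/(2\pi e)}$ as $d\to\infty$.

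Rhee \cite{Rhee} and Talagrand \cite[Section~11.5]{Talagrand} bounded the variance by $n^{1-2/d}$ times a power of $\log n$, with constants depending on $d$. Feng \cite{Feng} removed the logarithms by means of a Poincar\'e inequality for cell counts. His method applies in general metric spaces, whereas ours is specific to the cube. We use \eqref{eq:Feng} for the upper bound in bounded dimension.

For lower bounds, Talagrand \cite[Section~11.5]{Talagrand} suggested that $\Var(H_n)\ge c_dn^{1-2/d}$. Chatterjee \cite{Chatterjee} obtained this order for a class of sampling densities that excludes the uniform one. In the plane, Su \cite{Su} has recently proved a central limit theorem for $H_n$ and the convergence of $\Var(H_n)$ to a positive limit. Thus the case $d=2$ of Theorem~\ref{thm:main} is known. We do not address limit laws or limiting constants here.

Several of our tools come from other subjects. Klartag \cite{Klartag} and Barthe and Cordero-Erausquin \cite{BCE} combined $L^2$ duality with reflection symmetries to bound variances. Ambrosio, Bru\`e and Trevisan \cite{ABT} obtained dimension-free pointwise Lipschitz estimates for Sobolev functions from the heat semigroup and Wang's Harnack inequality \cite{Wang}. Lemma~\ref{lem:volume} adapts the Brunn--Minkowski proof of concentration for uniformly convex bodies \cite{ABV}. Lemma~\ref{lem:independent} uses the method of Kleitman and Winston \cite{KW}, and Appendix~\ref{app:pairs} uses Bessel functions as in the study of distance-avoiding sets \cite{OV}.

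\subsection{Proof strategy}\label{ssec:strategy}

Throughout the paper,
\begin{align*}
s:=n^{-1/d},\qquad a:=1+ds,\qquad \kappa:=\frac ad=\frac1d+s,
\end{align*}
and $r$ is the radius of a ball of volume $1/n$ in $\R^d$, so that $r\asymp\sqrt d\,s$. Theorem~\ref{thm:main} says that
\begin{align*}
\Var(H_n)\asymp ns^2\kappa\asymp n\,a\,(r/d)^2 .
\end{align*}
Heuristically, changing the radius $r$ by $r/d$ changes the expected number of neighbors by a constant factor, so $r/d$ is the natural unit for edge lengths. A typical point has about $ds$ coordinates within distance $s$ of the boundary, and each of them lengthens its edge by about one unit. The number of such coordinates fluctuates, which accounts for the factor $a$.

For the upper bound, let $\psi$ solve the Neumann problem $-\Delta\psi=H_n-\E H_n$ on $Q^n$, and let $M$ be the optimal matching. Integration by parts gives
\begin{align}\label{eq:idea}
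\Var(H_n)=\E\sum_{\{i,j\}\in M}\frac{X_i-X_j}{|X_i-X_j|}\cdot(\nabla_i\psi-\nabla_j\psi),
\qquad \E|\nabla^2\psi|^2=\Var(H_n).
\end{align}
The function $\psi$ is symmetric in the points. Hence $\nabla_j\psi$ is $\nabla_i\psi$ evaluated after exchanging $X_i$ and $X_j$, and their difference is controlled by the edge length times the Hessian of $\psi$. For $d\ge3$ this already gives $\Var(H_n)\le Cnr^2$, which is \eqref{eq:Feng}.

To gain more, we use that \eqref{eq:idea} involves only the component of this difference along the edge. This component is small for a pair of points drawn from a suitable product kernel $K$. We take for $K$ the Gaussian kernel of width $\sigma\asymp s$, rescaled to be doubly stochastic on $Q$. We then prove three statements.
\begin{enumerate}[(1)]
\item A typical edge $(x,y)$ of $M$ has $K(x,y)\ge ne^{-C\sqrt a}/\sqrt d$ (Proposition~\ref{prop:tail}).
\item For such an edge, $y$ is typically within distance $C\sigma a^{1/4}$ of any prescribed set of $K(x,\cdot)$-measure $1/2$ (Lemma~\ref{lem:volume}).
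\item The estimate for a $K$-typical pair survives a displacement of this size (Proposition~\ref{prop:pointwise}).
\end{enumerate}
Together they replace the edge length $r$ by $r\sqrt a/d$. For the lower bound, we test $H_n$ against explicit statistics that count boundary coordinates, close pairs, or small clusters.

Section~\ref{sec:edges} proves the first two statements. Section~\ref{sec:upper} proves the third and deduces the upper bound. Section~\ref{sec:lower} proves the lower bound. Appendices~\ref{app:kernel} and~\ref{app:pairs} contain two deterministic lemmas about the kernel.

\section{Edges of the optimal matching}\label{sec:edges}

\subsection{Notation and elementary bounds}

The letters $c,C$ denote positive universal constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm, the Hilbert--Schmidt norm and cardinality, and $\|\cdot\|$ for the $L^2$ norm on a unit cube. For $t\in[0,1]$, put $\delta(t):=\min\{t,1-t\}$.

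The optimal matching $M$ is almost surely unique. Indeed, the difference between the lengths of two matchings is a nonzero real-analytic function on the connected open set of configurations of distinct points. Let $i^*$ be the partner of $i$. The function $H_n$ is Lipschitz, and almost everywhere
\begin{align*}
\nabla_iH_n=U_i:=\frac{X_i-X_{i^*}}{|X_i-X_{i^*}|}.
\end{align*}
Put $Y:=X_{1^*}$ and $\ell:=|X_1-Y|$. By exchangeability, $(X_1,Y)$ has the law of a uniformly chosen oriented edge of $M$. In particular, $Y$ is uniform on $Q$. Every subset of $M$ is an optimal matching of its own endpoints.

\begin{lemma}\label{lem:elementary}
For even $k$, any $k$ points in $Q$ have a perfect matching of length at most $4\sqrt d\,k^{1-1/d}$. Moreover, for $\rho>0$,
\begin{align*}
\Pp(\ell<r/2)\le2^{-d},\qquad \Pp(\ell>\rho)\le(8\sqrt d\,s/\rho)^d.
\end{align*}
\end{lemma}

\begin{proof}
Given $j\ge2$ points, divide $Q$ into $q^d<j$ equal cubes, where $q=\lceil j^{1/d}\rceil-1\ge j^{1/d}/2$. Two of the points share a cube, so they are within distance $2\sqrt d\,j^{-1/d}$. Remove them, repeat, and sum over $j\le k$ to get the first claim. The second is a union bound over the possible partners of $X_1$. If $N$ edges of $M$ are longer than $\rho$, the first claim gives $N\rho\le4\sqrt d\,(2N)^{1-1/d}$. Hence $2N/n\le(8\sqrt d\,s/\rho)^d$.
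\end{proof}

\subsection{The reference kernel}\label{ssec:kernel}

Let $\gamma$ be the density of $N(0,\sigma^2)$. The following lemma is proved in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
For $0<\sigma\le1/4$ there is a unique continuous $f:[0,1]\to\R$ such that
\begin{align*}
k(x,y):=e^{f(x)+f(y)}\gamma(x-y)
\end{align*}
satisfies $\int_0^1k(x,y)\,dy=1$ for all $x$. The function $f$ is smooth. Put $T(x):=\int_0^1y\,k(x,y)\,dy$. There is a universal $\alpha\in(0,1/2]$ such that, with $\omega(x):=e^{-\alpha\delta(x)/\sigma}$,
\begin{enumerate}[(i)]
\item $|f|+\sigma|f'|\le C\omega$, and in particular $k(x,y)\le C\gamma(x-y)$;
\item $|x-T(x)|\le C\sigma\omega(x)$, $|T'|\le C$, and $-C\sigma^{-2}\le\partial_y^2\log k\le-c\sigma^{-2}$;
\item $\iint(x-y)^2k=\sigma^2(1+O(\sigma))$, and $I:=\iint k\log k$ is a continuous function of $\sigma$ with $I=-\frac12\log(2\pi e\sigma^2)+O(\sigma)$.
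\end{enumerate}
\end{lemma}

From here until the last proof of Section~\ref{sec:upper}, we assume that
\begin{align}\label{eq:range}
\kappa\le\kappa_0,
\end{align}
where $\kappa_0$ is a sufficiently small universal constant. Thus $d\ge1/\kappa_0$ and $n\ge\kappa_0^{-d}$. By Lemma~\ref{lem:kernel}(iii) we can choose $\sigma\asymp s$ such that $e^{dI}=n/\sqrt d$. For $x,y\in Q$, define
\begin{gather*}
K(x,y):=\prod_{l=1}^dk(x_l,y_l),\qquad \rho_0^2:=\iint|x-y|^2K(x,y)\,dx\,dy,\\
F(x):=\sum_{l=1}^d\Bigl(f(x_l)-\int_0^1f\Bigr),\qquad \theta(x)^2:=1+\sum_{l=1}^d\omega(x_l).
\end{gather*}
Write $K(x,G):=\int_GK(x,y)\,dy$. The \emph{reduced cost} of a pair is
\begin{align}\label{eq:b}
b(x,y):=\log\frac{n}{\sqrt d\,K(x,y)}=dI-\log K(x,y)=\frac{|x-y|^2-\rho_0^2}{2\sigma^2}-F(x)-F(y).
\end{align}

We record three consequences of Lemma~\ref{lem:kernel}. First, by Stirling's formula, a ball $B^m_\rho$ of radius $\rho$ in $\R^m$ satisfies
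\begin{align}\label{eq:stirling}
\log\vol(B^m_\rho)=\frac m2\log\frac{2\pi e\rho^2}{m}-\frac12\log m+O(1).
\end{align}
Hence $\log\vol(B^d_{\rho_0})=-dI-\frac12\log d+O(a)=-\log n+O(a)$, that is,
\begin{align}\label{eq:rho0}
\rho_0=r(1+O(\kappa)).
\end{align}
Second, $\omega\le1$ and $d\int\omega\le Ca$. Independence of the coordinates gives $\E e^{\pm F(X_1)/\sqrt a}\le C$ and $\E e^{\theta(X_1)^2/a}\le C$. Therefore
\begin{align}\label{eq:onepoint}
\Pp\bigl(|F(X_1)|>t\sqrt a\bigr)+\Pp\bigl(\theta(X_1)>t\sqrt a\bigr)\le Ce^{-t},\qquad t\ge0.
\end{align}
Third, for smooth $g$,
\begin{align}\label{eq:dirichlet}
\iint|g(x)-g(y)|^2K(x,y)\,dx\,dy\le C\sigma^2\|\nabla g\|^2.
\end{align}
In one dimension this follows from $k\le C\gamma$. The operators $k_l$ obtained by letting $k$ act on the $l$th coordinate commute and satisfy $0\le k_l\le1$. Thus $1-\prod_lk_l\le\sum_l(1-k_l)$, which gives the general case.

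The next lemma is a concentration inequality for Lebesgue measure on the sublevel sets of $b(x,\cdot)$.

\begin{lemma}\label{lem:volume}
There is a universal $c_0\in(0,1)$ with the following property. If $x\in Q$ and $G\subset Q$ is a Borel set with $K(x,G)\ge1/2$, then for all $\beta\in\R$ and $B\ge0$,
\begin{align*}
\vol\bigl\{y\in Q:b(x,y)\le\beta,\ \dist(y,G)>\sigma\sqrt B\bigr\}\le\frac Cn\,e^{\beta-c_0B}.
\end{align*}
\end{lemma}

\begin{proof}
Let $Z$ have density $K(x,\cdot)$. Up to a constant, $b(x,Z)$ is the sum of the independent variables $-\log k(x_l,Z_l)$. Their centered third absolute moments are bounded, by Lemma~\ref{lem:kernel}(i). Their variances are bounded below. Indeed, by Lemma~\ref{lem:kernel}(ii), the set where $\log k(x_l,\cdot)$ lies in a given interval of length $\eta$ has measure at most $C\sigma\sqrt\eta$, and hence probability at most $C\sqrt\eta$.

By the Berry--Esseen theorem, $b(x,Z)$ lies in any given unit interval with probability at most $C/\sqrt d$. So for every $t\in\R$,
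\begin{align}\label{eq:sublevel}
\vol\{b(x,\cdot)\le t\}=\frac{\sqrt d}n\,\E\bigl[e^{b(x,Z)};\,b(x,Z)\le t\bigr]\le\frac Cn\,e^t.
\end{align}
By Chebyshev's inequality, $b(x,Z)$ lies in an interval of length $C\sqrt d$ with probability at least $3/4$. Hence $\Pp(Z\in G,\ \beta'-1<b(x,Z)\le\beta')\ge c/\sqrt d$ for some $\beta'$. The set $G':=G\cap\{b(x,\cdot)\le\beta'\}$ therefore has volume at least $ce^{\beta'}/n$.

Let $S$ be the set in the statement. The Hessian of $b(x,\cdot)$ is at least $c\sigma^{-2}$, so $b(x,\cdot)\le(\beta+\beta')/2-cB$ on $(S+G')/2$. The Brunn--Minkowski inequality and \eqref{eq:sublevel} give
\begin{align*}
\vol(S)\vol(G')\le Cn^{-2}e^{\beta+\beta'-2cB},
\end{align*}
and the lemma follows.
\end{proof}

\subsection{Tail bound for the reduced cost}

\begin{proposition}\label{prop:tail}
For $0\le t\le\sqrt d$,
\begin{align*}
\Pp\bigl(b(X_1,Y)>t\sqrt a\bigr)+\Pp\bigl(\ell>\rho_0(1+t\sqrt a/d)\bigr)\le Ce^{-ct}.
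\end{align*}
\end{proposition}

We will rematch the endpoints of the expensive edges. Since these endpoints depend on the whole sample, we need cheap pairs inside \emph{every} large subset of the sample. The continuous version of this statement is proved in Appendix~\ref{app:pairs}.

\begin{lemma}\label{lem:pairs}
There is a universal $C_1$ such that, for $1\le u\le\sqrt d$ and every Borel set $S\subset Q$ with $\vol(S)\ge e^{-u}$,
\begin{align*}
\vol\bigl\{(x,y)\in S\times S:b(x,y)\le C_1u\sqrt a\bigr\}\ge e^{2u}/n.
\end{align*}
\end{lemma}

Let $\mathcal G_u$ be the graph on $\{1,\ldots,n\}$ that joins $i\ne j$ when $b(X_i,X_j)\le C_1u\sqrt a$.

\begin{lemma}\label{lem:independent}
Let $1\le u\le\sqrt d$. With probability at least $1-\exp(-6ne^{-u})$, every independent set of $\mathcal G_u$ has at most $11ne^{-u}$ vertices.
\end{lemma}

\begin{proof}
Put $N(x):=\{y\in Q:b(x,y)\le C_1u\sqrt a\}$. For $\mathcal T\subset\{1,\ldots,n\}$, let
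\begin{align*}
O_{\mathcal T}:=Q\setminus\bigcup_{i\in\mathcal T}N(X_i),\qquad
S_{\mathcal T}:=\bigl\{x\in O_{\mathcal T}:\vol(N(x)\cap O_{\mathcal T})<e^{2u}/n\bigr\}.
\end{align*}
The set $S_{\mathcal T}$ violates the conclusion of Lemma~\ref{lem:pairs}, so $\vol(S_{\mathcal T})<e^{-u}$.

Let $\mathcal I$ be an independent set. Start from $\mathcal T=\varnothing$, and add an index $i\in\mathcal I\setminus\mathcal T$ with $\vol(N(X_i)\cap O_{\mathcal T})\ge e^{2u}/n$ as long as one exists. Each step removes at least $e^{2u}/n$ from the volume of $O_{\mathcal T}$, so the final set has $|\mathcal T|\le ne^{-2u}$. Since $\mathcal I$ is independent, $X_i\in S_{\mathcal T}$ for all $i\in\mathcal I\setminus\mathcal T$.

For fixed $\mathcal T$, the points with indices outside $\mathcal T$ are independent of $S_{\mathcal T}$. By Chernoff's bound, more than $10ne^{-u}$ of them lie in $S_{\mathcal T}$ with probability at most $\exp(-8ne^{-u})$. There are at most $\exp((1+2u)ne^{-2u})\le\exp(2ne^{-u})$ sets $\mathcal T$ of size at most $ne^{-2u}$. A union bound finishes the proof.
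\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Linearize \eqref{eq:b} by setting
\begin{align*}
\tilde b(x,y):=\frac{\rho_0}{\sigma^2}(|x-y|-\rho_0)-F(x)-F(y)\le b(x,y).
\end{align*}
For perfect matchings of a fixed set of points, the total $\tilde b$-cost is an increasing affine function of the length. Thus every subset of $M$ minimizes the $\tilde b$-cost on its endpoints.

Let $u_*:=\lfloor\sqrt d\rfloor$. Since $n\ge\kappa_0^{-d}$, the conclusion of Lemma~\ref{lem:independent} holds for all $u=1,\ldots,u_*$ outside an event of probability $e^{-d}$. Assume that it does. Let $\beta n$ be the number of endpoints of edges of $M$ with $\tilde b>t\sqrt a$.

We rematch these points in stages. At stage $u\le u_*$, take a maximal matching in $\mathcal G_u$ of the points still unmatched. At most $11ne^{-u}$ points remain after this stage. The edges of all these stages have total $\tilde b$-cost at most
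\begin{align*}
C_1\sqrt a\sum_{u\ge1}\min\{\beta n,\,11ne^{-(u-1)}\}\le C\sqrt a\,n\beta\log(e/\beta).
\end{align*}
Match the last $k\le11ne^{-u_*}$ points by Lemma~\ref{lem:elementary}. Since $\rho_0/\sigma^2\le C\sqrt d/s$ and $|F|\le Cd$, their $\tilde b$-cost is at most $Cd(k^{1-1/d}/s+k)\le Cne^{-\sqrt d/4}$. Optimality now gives
\begin{align*}
t\beta\le C\beta\log(e/\beta)+Ce^{-\sqrt d/4}.
\end{align*}
So either $\beta\le e^{-\sqrt d/4}$ or $t\le C\log(e/\beta)$. As $t\le\sqrt d$, in both cases $\beta\le Ce^{-ct}$.

Together with \eqref{eq:onepoint}, this shows that $\tilde b(X_1,Y)$, $|F(X_1)|$ and $|F(Y)|$ are all at most $t\sqrt a$ with probability at least $1-Ce^{-ct}$. On this event,
\begin{align*}
\ell\le\rho_0+\frac{3t\sqrt a\,\sigma^2}{\rho_0},\qquad
b(X_1,Y)\le5t\sqrt a+\frac{9t^2a\sigma^2}{2\rho_0^2}\le Ct\sqrt a,
\end{align*}
where we used $\rho_0^2\asymp d\sigma^2$ and $t\sqrt a\le d$. Dividing $t$ by a constant completes the proof.
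\end{proof}

\section{The variance upper bound}\label{sec:upper}

\subsection{Duality and the exchange of two points}

A \emph{cosine polynomial} on $[0,1]^N$ is a finite linear combination of the functions $\prod_j\cos(\pi k_jx_j)$, $k\in\Z_{\ge0}^N$. These form an orthogonal basis of Neumann eigenfunctions of $-\Delta$, with eigenvalues $\lambda_k=\pi^2|k|^2$. We regard cosine polynomials as functions on $\R^N$.

Let $P_t$ be convolution with the Gaussian law of covariance $t\,\mathrm{Id}$. It multiplies the $k$th coefficient by $e^{-t\lambda_k/2}$. For a cosine polynomial $\varphi$, Parseval's identity gives
\begin{align}\label{eq:parseval}
\|\nabla^2\varphi\|=\|\Delta\varphi\|,\qquad \|\nabla(\varphi-P_t\varphi)\|^2\le t\|\Delta\varphi\|^2.
\end{align}
The square of any partial derivative of $\varphi$ is even and $2$-periodic in each variable, so $P_t$ preserves its integral over the unit cube. Finally, shifting the Gaussian and applying Cauchy--Schwarz gives the Harnack inequality
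\begin{align}\label{eq:harnack}
|P_tg(x+h)|^2\le e^{|h|^2/t}\,P_t(|g|^2)(x).
\end{align}

Put $\Lambda:=d/s^2$. Let $\psi$ be the mean-zero cosine polynomial on $Q^n$ such that $-\Delta\psi$ is the projection of $H_n$ onto the eigenvalues in $(0,\Lambda]$. It is symmetric in its $n$ arguments. Set $v:=\|\Delta\psi\|^2$. Since $|\nabla H_n|^2=n$, the higher eigenvalues contribute at most $n/\Lambda$ to the variance:
\begin{align}\label{eq:cutoff}
\Var(H_n)\le v+ns^2/d.
\end{align}
Integration by parts gives
\begin{align}\label{eq:duality}
v=\E[\nabla H_n\cdot\nabla\psi]=\E\sum_{\{i,j\}\in M}U_i\cdot(\nabla_i\psi-\nabla_j\psi),
\end{align}
and Parseval's identity gives
\begin{align}\label{eq:energy}
\sum_{i,j}\|\nabla_j\nabla_i\psi\|^2=v,\qquad
\sum_i\|\Delta_i\psi\|^2\le v,\qquad
\sum_{i,j}\|\nabla_j\Delta_i\psi\|^2\le\Lambda v.
\end{align}

\begin{lemma}[Exchange of two points]\label{lem:exchange}
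If $M'$ is a random subset of $M$ whose edges have length at most $\rho$, then
\begin{align*}
\E\sum_{\{i,j\}\in M'}|\nabla_i\psi-\nabla_j\psi|\le C\rho\sqrt{v\,\E|M'|}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\tilde\psi:=P_{\rho^2}\psi$, and let $X^{ij}$ be the configuration $X$ with $X_i$ and $X_j$ exchanged. By symmetry, $\nabla_j\tilde\psi(X)=\nabla_i\tilde\psi(X^{ij})$. For $\{i,j\}\in M'$ we have $|X-X^{ij}|\le\sqrt2\rho$. Applying \eqref{eq:harnack} along the segment from $X$ to $X^{ij}$, we get, at the point $X$,
\begin{align*}
|\nabla_i\psi-\nabla_j\psi|\le|\nabla_i(\psi-\tilde\psi)|+|\nabla_j(\psi-\tilde\psi)|+C\rho\bigl(P_{\rho^2}|\nabla\nabla_i\psi|^2\bigr)^{1/2}.
\end{align*}
Each index lies in at most one edge. By \eqref{eq:parseval} and \eqref{eq:energy}, the squares of the right sides have expected sum at most $C\rho^2v$. Now apply Cauchy--Schwarz.
\end{proof}

We use this lemma only for a small set of exceptional edges.

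\subsection{A pointwise estimate along an edge}

For a cosine polynomial $\varphi$ on $Q$, put
\begin{align*}
\Psi_\varphi(x,y):=(y-x)\cdot(\nabla\varphi(y)-\nabla\varphi(x)).
\end{align*}

\begin{proposition}\label{prop:pointwise}
Let $B\ge1$. To each cosine polynomial $\varphi$ on $Q$ and each $x\in Q$ one can assign a number $w_\varphi(x)\ge0$ and a closed set $G_\varphi(x)\subset Q$ with the following properties.
\begin{enumerate}[(a)]
\item For each $x$, the map $\varphi\mapsto w_\varphi(x)^2$ is a quadratic form, and $\|w_\varphi\|\le C\|\Delta\varphi\|$.
\item $K(x,G_\varphi(x))\ge1/2$.
\item If $\theta(x),\theta(y)\le B$ and both $\dist(y,G_\varphi(x))$ and $\dist(x,G_\varphi(y))$ are at most $\sigma\sqrt B$, then
\begin{align*}
|\Psi_\varphi(x,y)|\le C\sigma^2B\,\bigl(w_\varphi(x)+w_\varphi(y)\bigr).
\end{align*}
\end{enumerate}
\end{proposition}

In this subsection we drop the subscript $\varphi$ and write $V:=\nabla\varphi$. We first estimate $\Psi$ for a pair drawn from $K$. Such a pair has $|x-y|^2\approx d\sigma^2$, but cancellation between the coordinates removes the factor $d$. The boundary enters through the weight
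\begin{align*}
\vartheta(x,y)^2:=1+\sum_{l=1}^d\omega(y_l)\Bigl(1+\frac{(x_l-y_l)^2}{\sigma^2}\Bigr).
\end{align*}
Since $\omega(y_l)\le\omega(x_l)e^{|x_l-y_l|/\sigma}$ and $k\le C\gamma$,
\begin{align}\label{eq:vartheta}
\int\vartheta(x,y)^2K(x,y)\,dy\le C\theta(x)^2.
\end{align}

\begin{lemma}\label{lem:average}
We have $\displaystyle\iint\frac{\Psi(x,y)^2}{\vartheta(x,y)^2}K(x,y)\,dx\,dy\le C\sigma^4\|\Delta\varphi\|^2$.
\end{lemma}

\begin{proof}
Choose a smooth $\chi:[0,1]\to[0,1]$ with $\chi(0)=\chi(1)=0$, $|\chi'|\le C/\sigma$, and $\chi=1$ where $\delta\ge\sigma$. Fix $x$, and take all derivatives in $y$. Put
\begin{align*}
D(y):=V(y)-V(x),\qquad W_l(y):=\chi(y_l)D_l(y),\qquad \dv_KW:=K^{-1}\dv(KW).
\end{align*}
The component $W_l$ and its tangential derivatives vanish on the faces $y_l\in\{0,1\}$. Two integrations by parts therefore produce no boundary terms. Since the Hessian of $\log K$ is diagonal, they give
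\begin{align*}
\int(\dv_KW)^2K\,dy
&=\int\Bigl(\sum_{l,m}\partial_lW_m\,\partial_mW_l-\sum_lW_l^2\,\partial_l^2\log K\Bigr)K\,dy\\
&\le C\int\bigl(|\nabla V|^2+\sigma^{-2}|D|^2\bigr)K\,dy.
\end{align*}
Next, $\partial_l\log K=f'(y_l)-(y_l-x_l)/\sigma^2$. With $\chi$, $\chi'$ and $f'$ evaluated at $y_l$, we obtain
\begin{align*}
\dv_KW+\frac{\Psi}{\sigma^2}-\Delta\varphi(y)
=\sum_l(\chi-1)\partial_lV_l+\sum_l\Bigl(\chi'+\chi f'+(1-\chi)\frac{y_l-x_l}{\sigma^2}\Bigr)D_l.
\end{align*}
By Lemma~\ref{lem:kernel}(i) and Cauchy--Schwarz, the right side is at most $C\vartheta(|\nabla V|+|D|/\sigma)$ in absolute value. Divide by $\vartheta\ge1$, square, and integrate against $K$. The lemma follows from \eqref{eq:dirichlet}, \eqref{eq:parseval}, and the fact that $K$ has uniform marginals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
\emph{Construction.} Put $t:=\sigma^2B$. Define a positive semidefinite matrix $A(y)$ by
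\begin{align*}
|z|_y^2:=z^{\mathsf T}A(y)z=P_t\bigl(|\nabla(z\cdot V)|^2\bigr)(y)+t^{-1}\bigl(z\cdot(V-P_tV)(y)\bigr)^2,\qquad z\in\R^d.
\end{align*}
By \eqref{eq:parseval}, $\int_Q\tr A\le2\|\Delta\varphi\|^2$. Writing $V=P_tV+(V-P_tV)$ and using \eqref{eq:harnack}, we get
\begin{align}\label{eq:lusin}
|z\cdot(V(y)-V(y'))|\le3\sqrt t\,\bigl(|z|_y+|z|_{y'}\bigr)\qquad\text{if }|y-y'|\le\sqrt t.
\end{align}
Since $V_l$ vanishes on the faces $y_l\in\{0,1\}$, the function $h_l(y):=V_l(y)/\delta(y_l)$ extends continuously to $Q$. Hardy's inequality gives $\|h\|\le2\|\Delta\varphi\|$ for $h=(h_1,\ldots,h_d)$.

Let $T$ act on points coordinatewise, and set
\begin{align*}
\Xi(x,y)&:=\tr A(y)+|h(y)|^2+\frac{|V(y)-V(x)|^2+|T(y)-x|_y^2+|T(x)-y|_x^2}{\sigma^2}+\frac{\Psi(x,y)^2}{\sigma^4\vartheta(x,y)^2},\\
w(x)^2&:=\tr A(x)+|h(x)|^2+\int\Xi(x,y)K(x,y)\,dy,\\
G(x)&:=\bigl\{y\in Q:\Xi(x,y)\le4w(x)^2,\ \vartheta(x,y)\le C_2\theta(x)\bigr\}.
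\end{align*}
Every term of $w(x)^2$ is a nonnegative quadratic form in $\varphi$. Under $K(x,\cdot)$, the coordinates of $T(x)-y$ are independent and centered, with variance at most $C\sigma^2$. Hence
\begin{align*}
\int|T(x)-y|_x^2\,K(x,y)\,dy\le C\sigma^2\tr A(x).
\end{align*}
This bound, the symmetry of $K$, \eqref{eq:dirichlet} and Lemma~\ref{lem:average} give (a). Markov's inequality and \eqref{eq:vartheta} give (b) if the constant $C_2$ is large enough.

\medskip\noindent\emph{Proof of (c).} Choose $y'\in G(x)$ and $x'\in G(y)$ with $|y-y'|,|x-x'|\le\sigma\sqrt B$. Write $y-x=\zeta+\mu$, where $\zeta:=T(y)-x$ and $\mu:=y-T(y)$. Then
\begin{align*}
\Psi(x,y)=\Psi(x,y')+(y-y')\cdot(V(y')-V(x))+\zeta\cdot(V(y)-V(y'))+\mu\cdot(V(y)-V(y')).
\end{align*}
Since $y'\in G(x)$, the first two terms are bounded by $C\sigma^2\theta(x)w(x)$ and $2\sigma^2\sqrt B\,w(x)$.

For the third term, use $|z|_y\le|z|\sqrt{\tr A(y)}$ and $|T'|\le C$ to get
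\begin{align*}
|\zeta|_y&\le|T(y)-x'|_y+\sigma\sqrt{B\tr A(y)}\le C\sigma\sqrt B\,w(y),\\
|\zeta|_{y'}&\le|T(y')-x|_{y'}+C\sigma\sqrt{B\tr A(y')}\le C\sigma\sqrt B\,w(x).
\end{align*}
By \eqref{eq:lusin}, the third term is bounded by $C\sigma^2B(w(x)+w(y))$.

For the last term, we have $|\mu_l|\le C\sigma\omega(y_l)$ and $(\omega\delta)^2\le C\sigma^2\omega$. Since $\delta(y_l')\le\delta(y_l)+|y_l-y_l'|$, Cauchy--Schwarz gives
\begin{align*}
|\mu\cdot V(y)|\le C\sigma^2\theta(y)|h(y)|,\qquad
|\mu\cdot V(y')|\le C\bigl(\sigma^2\theta(y)+\sigma|y-y'|\bigr)|h(y')|.
\end{align*}
Finally, $|h(y)|\le w(y)$ and $|h(y')|\le2w(x)$. This proves (c).
\end{proof}

\subsection{Decoupling an edge from the test function}

To apply Proposition~\ref{prop:pointwise} in \eqref{eq:duality}, we replace $\nabla_i\psi$ and $\nabla_j\psi$ by two values of a single gradient field that is independent of $X_i$ and $X_j$. The error is controlled by the following lemma.

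\begin{lemma}\label{lem:smallset}
Let $S\subset Q$ have volume at most $(2s)^d$. Every mean-zero cosine polynomial $g$ on $Q$ with coefficients in a Hilbert space satisfies
\begin{align*}
\int_S|g|^2\le\frac C\Lambda\|\nabla g\|^2.
\end{align*}
\end{lemma}

\begin{proof}
For $\rho\ge1$, the number of $k\in\Z_{\ge0}^d$ with $\lambda_k\le d\rho^2$ is at most
\begin{align*}
e^d\Bigl(\sum_{j\ge0}e^{-\pi^2j^2/\rho^2}\Bigr)^d\le(2e\rho)^d.
\end{align*}
Put $R:=1/(32es)$. By \eqref{eq:range}, $R\ge1$ and $d\ge3$, so a dyadic decomposition gives
\begin{align*}
\sum_{0<\lambda_k\le dR^2}\lambda_k^{-1}\le(2e)^d+\sum_{j\ge0:\,2^j<R}(4e\,2^j)^d4^{-j}\le3(4e)^dR^{d-2}.
\end{align*}
Let $g_0$ be the projection of $g$ onto these eigenvalues. The $L^2$-normalized eigenfunctions are bounded by $2^{d/2}$, so Cauchy--Schwarz gives $\sup|g_0|^2\le3(8e)^dR^{d-2}\|\nabla g\|^2$. Hence $\int_S|g_0|^2\le C2^{-d}s^2\|\nabla g\|^2$. Also $\|g-g_0\|^2\le\|\nabla g\|^2/(dR^2)$. Both bounds are at most $C(s^2/d)\|\nabla g\|^2$.
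\end{proof}

Let $\E_j$ denote integration in the $j$th point. For $i\ne j$, let $\varphi_{ij}$ be $\E_j\psi$ viewed as a function of its $i$th argument, with the remaining arguments frozen at $(X_m)_{m\ne i,j}$. This random cosine polynomial on $Q$ is independent of $(X_i,X_j)$. By the symmetry of $\psi$, we have $\varphi_{ij}=\varphi_{ji}$. Put
\begin{align*}
R_{ij}:=|\nabla_i\psi(X)-\nabla\varphi_{ij}(X_i)|,\qquad \one_{ij}:=\one\{|X_i-X_j|\le2r\}.
\end{align*}

\begin{lemma}\label{lem:decoupling}
For every choice of $B$ in Proposition~\ref{prop:pointwise},
\begin{align*}
\E\sum_i\one_{ii^*}R_{ii^*}^2\le\frac{Cv}{\Lambda},\qquad
\E\sum_i\one_{ii^*}\,w_{\varphi_{ii^*}}(X_i)^2\le Cv.
\end{align*}
\end{lemma}

\begin{proof}
A ball of radius $2r$ has volume $(2s)^d$. Apply Lemma~\ref{lem:smallset} to $\nabla_i(\psi-\E_j\psi)$ as a function of $X_j$. This gives $\E[\one_{ij}R_{ij}^2]\le C\Lambda^{-1}\|\nabla_j\nabla_i\psi\|^2$. Summing over all $i\ne j$ and using \eqref{eq:energy} proves the first bound.

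If $g$ is a function on $Q^n$ that is a cosine polynomial $\varphi$ in its $i$th argument when the others are frozen at $X$, write $w^i[g]:=w_\varphi(X_i)$. By Proposition~\ref{prop:pointwise}(a), $\E\,w^i[g]^2\le C\|\Delta_ig\|^2$, and
\begin{align*}
w_{\varphi_{ij}}(X_i)=w^i[\E_j\psi]\le w^i[\psi]+w^i[\psi-\E_j\psi].
\end{align*}
The first term does not depend on $j$, and $\sum_i\E\,w^i[\psi]^2\le Cv$ by \eqref{eq:energy}. For the second, apply Lemma~\ref{lem:smallset} in the variable $X_j$, with the Hilbert seminorm $\varphi\mapsto w_\varphi(X_i)$. Writing $\partial_{j,l}$ for the components of $\nabla_j$, we obtain
\begin{align*}
\sum_{i\ne j}\E\bigl[\one_{ij}\,w^i[\psi-\E_j\psi]^2\bigr]
\le\frac C\Lambda\sum_{i\ne j}\sum_l\E\,w^i[\partial_{j,l}\psi]^2
\le\frac C\Lambda\sum_{i\ne j}\|\nabla_j\Delta_i\psi\|^2\le Cv.
\end{align*}
This proves the second bound.
\end{proof}

\subsection{Conclusion}

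\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
First assume \eqref{eq:range}. For integers $p\ge0$ with $2^p\le\sqrt d$, let $B_p:=2^p\sqrt a$. Call an edge $\{i,j\}\in M$ \emph{$p$-good} if its length lies in $[r/2,2r]$ and $(X_i,X_j)$ satisfies the hypotheses of Proposition~\ref{prop:pointwise}(c) for $\varphi=\varphi_{ij}$ and $B=B_p$.

Since $X_j$ is independent of $(X_1,\varphi_{1j})$, Lemma~\ref{lem:volume} and a union bound over $j$ give
\begin{align*}
\Pp\Bigl(b(X_1,Y)\le\tfrac12c_0B_p,\ \dist\bigl(Y,G_{\varphi_{11^*}}(X_1)\bigr)>\sigma\sqrt{B_p}\Bigr)\le Ce^{-c_0B_p/2}.
\end{align*}
By exchangeability, the same bound holds with the two endpoints reversed. Proposition~\ref{prop:tail} and \eqref{eq:onepoint} bound the probabilities of $b(X_1,Y)>c_0B_p/2$, $\theta(X_1)>B_p$ and $\theta(Y)>B_p$ by $Ce^{-c2^p}$. By \eqref{eq:rho0}, $\rho_0(1+\sqrt\kappa)\le2r$. So Proposition~\ref{prop:tail} with $t=\sqrt d$ and Lemma~\ref{lem:elementary} give $\Pp(\ell\notin[r/2,2r])\le Ce^{-c\sqrt d}$. Thus the expected number of edges that are not $p$-good is at most $Cne^{-c2^p}$.

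Let $M_p$ consist of the edges that are $p$-good, but not $p'$-good for any $p'<p$. Let $M_\infty$ consist of the remaining edges. Then
\begin{align*}
\E|M_p|\le Cne^{-c2^p},\qquad \E|M_\infty|\le Cne^{-c\sqrt d}.
\end{align*}

For $\{i,j\}\in M_p$, Proposition~\ref{prop:pointwise}(c) with $B=B_p$ gives
\begin{align*}
|U_i\cdot(\nabla_i\psi-\nabla_j\psi)|\le\frac{C\sigma^2B_p}{r}\bigl(w_{\varphi_{ij}}(X_i)+w_{\varphi_{ji}}(X_j)\bigr)+R_{ij}+R_{ji}.
\end{align*}
Note that $\sigma^2\sqrt a/r\le Cs\sqrt\kappa$. By Cauchy--Schwarz and Lemma~\ref{lem:decoupling}, the sets $M_p$ together contribute to \eqref{eq:duality} at most
\begin{align*}
Cs\sqrt\kappa\sum_p2^p\sqrt{v\,\E|M_p|}+C\sqrt{nv/\Lambda}\le Cs\sqrt{\kappa nv}.
\end{align*}

Put $\rho_q:=2^q\cdot8\sqrt d\,s$. Split $M_\infty$ into the edges of length at most $\rho_1$ and those with length in $(\rho_q,\rho_{q+1}]$, $q\ge1$. By Lemmas~\ref{lem:elementary} and~\ref{lem:exchange}, the contribution of $M_\infty$ to \eqref{eq:duality} is at most
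\begin{align}\label{eq:long}
C\sqrt d\,s\sqrt{nv}\Bigl(e^{-c\sqrt d}+\sum_{q\ge1}2^{q(1-d/2)}\Bigr)\le Cs\sqrt{nv/d}.
\end{align}
Therefore $v\le Cs\sqrt{\kappa nv}$, and \eqref{eq:cutoff} gives $\Var(H_n)\le Cns^2\kappa$.

It remains to treat $\kappa>\kappa_0$. If $s>\kappa_0/2$, the Poincar\'e inequality on $Q^n$ gives $\Var(H_n)\le n/\pi^2\le Cns^3$. Otherwise $d<2/\kappa_0$, and \eqref{eq:Feng} gives $\Var(H_n)\le Cns^2/d$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:exchange} does not use \eqref{eq:range}. Applying the splitting in \eqref{eq:long} to all of $M$ proves \eqref{eq:Feng} for every $d\ge3$. Thus Feng's theorem is needed only for $d=2$.
\end{remark}

\section{The variance lower bound}\label{sec:lower}

We no longer assume \eqref{eq:range}. Let $W$ be a Lipschitz vector field on $Q^n$, each of whose components vanishes on the two faces normal to it. Integration by parts gives $\E[\dv W]=0$ and $\Cov(H_n,\dv W)=-\E[\nabla H_n\cdot W]$. This yields the Cram\'er--Rao type inequality
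\begin{align}\label{eq:CR}
\Bigl(\E\sum_iU_i\cdot W_i\Bigr)^2\le\Var(H_n)\,\E[(\dv W)^2].
\end{align}

We denote coordinates of $X_i$, $U_i$ and $W_i$ by superscripts. Put
\begin{align*}
\tau(z):=d\,(|z|/r-1)_+,\qquad J:=\{l:\delta(X_1^l)\le s\},\qquad \Sigma:=\sum_{l\in J}(U_1^l)^2.
\end{align*}

\begin{lemma}\label{lem:excess}
For all $n$ and $d$, we have $\E\,\tau(X_1-Y)\le Ca$ and $\E\Sigma\le C\kappa$.
\end{lemma}

\begin{proof}
The first claim says that $\E(\ell-r)_+\le C\kappa r$. If $\kappa>\kappa_0$, it follows from the bound $\E\ell\le8\sqrt d\,s$ of Lemma~\ref{lem:elementary}. If $\kappa\le\kappa_0$, integrate the tail of $\ell$, using Proposition~\ref{prop:tail} up to $16\sqrt d\,s$ and Lemma~\ref{lem:elementary} beyond. This gives $\E(\ell-\rho_0)_+\le Cr(\sqrt a/d+e^{-c\sqrt d})$, and \eqref{eq:rho0} proves the claim.

For the second claim, let $\Theta$ be uniform on the unit sphere. A standard Gaussian vector is $\Theta$ times an independent radius of mean square $d$. So for fixed $J$, Jensen's inequality gives $\E\exp(\frac d4\sum_{l\in J}\Theta_l^2)\le2^{|J|/2}$. Also
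\begin{align*}
n\int_{\R^d}e^{-2\tau(z)}\,dz=1+d\int_1^\infty t^{d-1}e^{-2d(t-1)}\,dt\le2.
\end{align*}
Conditioning on $X_1$, summing over all its possible partners, and using polar coordinates, we get
\begin{align*}
\E\exp\Bigl(\frac d4\Sigma-|J|-2\tau(X_1-Y)\Bigr)\le2.
\end{align*}
Since $\E|J|\le2ds$, Jensen's inequality and the first claim give $d\,\E\Sigma\le Ca$.
\end{proof}

\begin{lemma}[Boundary coordinates]\label{lem:lower-boundary}
If $s\ge1/d$, then $\Var(H_n)\ge cns^3$.
\end{lemma}

\begin{proof}
Let $\eta:=\varepsilon s$, where $\varepsilon<1/2$ is a small constant. Let $\chi(t):=t-1/2$ on $[\eta,1-\eta]$, and extend $\chi$ linearly on the two end intervals so that $\chi(0)=\chi(1)=0$. Take $W_i^l:=\chi(X_i^l)$. Then $\E[(\dv W)^2]=nd\int(\chi')^2\le nd/(2\eta)$.

We have $\sum_{i,l}U_i^l(X_i^l-1/2)=H_n$, and $\E H_n\ge cn\sqrt d\,s$ by Lemma~\ref{lem:elementary}. Since $\kappa\le2s$, Cauchy--Schwarz and Lemma~\ref{lem:excess} give
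\begin{align*}
\E\sum_iU_i\cdot W_i
\ge\E H_n-\frac n2\,\E\sum_{l:\,\delta(X_1^l)<\eta}|U_1^l|
\ge\E H_n-\frac n2\sqrt{2d\eta\,\E\Sigma}
\ge(c-C\sqrt\varepsilon)\,n\sqrt d\,s.
\end{align*}
Fix $\varepsilon$ small and apply \eqref{eq:CR}.
\end{proof}

\begin{lemma}[Close pairs]\label{lem:lower-pairs}
There is a universal $d_1$ such that $\Var(H_n)\ge cns^2/d$ whenever $d\ge d_1$ and $s<1/d$.
\end{lemma}

\begin{proof}
Here $a\le2$. Write $\tau_1:=\tau(X_1-Y)$. By Lemma~\ref{lem:excess}, $\E\tau_1\le C$, so we can fix a universal $A$ with $\Pp(\tau_1>A)\le1/8$. Define
\begin{gather*}
g(z):=\min\{1,(A+1-\tau(z))_+\},\qquad \chi(t):=\min\{1,\delta(t)/s\},\\
\xi_l(x,y):=g(x-y)(x_l-y_l)\chi(x_l),\qquad W_i:=\sum_{j\ne i}\xi(X_i,X_j).
\end{gather*}
For large $d$, the support of $g$ is a ball of radius at most $2r$ and volume at most $e^{A+1}/n$. On this support $|\xi|\le2r$ and
\begin{align*}
|\dv_x\xi|\le2r\cdot\frac dr+d+2r\cdot\frac{\sqrt d}s\le Cd.
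\end{align*}
We have $\dv W=\sum_{i\ne j}(\dv_x\xi)(X_i,X_j)$. The terms are centered, and terms with disjoint index pairs are independent. Pairs of terms that share two indices or one index give
\begin{align*}
\E[(\dv W)^2]\le Cd^2(n^2\cdot n^{-1}+n^3\cdot n^{-2})\le Cnd^2.
\end{align*}

We now bound $\E[U_1\cdot W_1]$ from below. For large $d$, Lemmas~\ref{lem:elementary} and~\ref{lem:excess} show that the partner of $X_1$ contributes
\begin{align*}
\E[U_1\cdot\xi(X_1,Y)]\ge\frac r2\bigl(\Pp(\ell\ge r/2,\ \tau_1\le A)-\E\Sigma\bigr)\ge\frac r4.
\end{align*}
Let $Z:=\sum_{j\ne1,1^*}|U_1\cdot\xi(X_1,X_j)|$ and $L\ge1$. The number of $j$ with $g(X_1-X_j)>0$ has bounded second moment, so $\E[Z;\tau_1>L]\le Cr/\sqrt L$. On the event $\tau_1\le L$ we sum over all possible partners of $X_1$. The ball $\{\tau\le L\}$ has volume at most $e^L/n$, and a uniform unit vector $\Theta$ satisfies $\E|\Theta\cdot z|\le|z|/\sqrt d$. Hence
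\begin{align*}
\E[Z;\tau_1\le L]\le\frac{e^L}{\sqrt d}\sum_{j\ne1}\E|\xi(X_1,X_j)|\le\frac{Ce^Lr}{\sqrt d}.
\end{align*}
Choose $L$ and then $d_1$ so that $\E Z\le r/8$. Then \eqref{eq:CR} gives $\Var(H_n)\ge cnr^2/d^2\ge cns^2/d$.
\end{proof}

\begin{lemma}[Small clusters]\label{lem:lower-clusters}
For each $d\ge2$ there is $c_d>0$ such that $\Var(H_n)\ge c_dns^2$ for all even $n\ge2$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $d$. Write $H(\mathcal X)$ for the minimum matching length of a point set $\mathcal X$ of even size. For two such sets,
\begin{align}\label{eq:insert}
|H(\mathcal X\cup\mathcal Z)-H(\mathcal X)|\le H(\mathcal Z).
\end{align}
One direction is subadditivity. For the other, superimpose optimal matchings of $\mathcal X\cup\mathcal Z$ and of $\mathcal Z$. The resulting paths pair the points of $\mathcal X$.

Let $k:=q^d$ and $\rho:=\varepsilon s$, where the even integer $q$ and $\varepsilon\le1/4$ will depend only on $d$. We may assume $n\ge2k$, because $\Var(H_n)>0$ for each $n$. Let $\Gamma_0$ be the family of $k$-point sets in $Q$ of diameter at most $\rho/(2k)$. Let $\Gamma_1$ be the family of those with diameter at most $\rho$ and mutual distances at least $\rho/(4\sqrt d\,q)$. The set $\mathcal Z:=\{X_1,\ldots,X_k\}$ lies in each family with probability at least $cn^{1-k}$. For $\Gamma_1$, this follows by perturbing a cubic grid of spacing $\rho/(2\sqrt d\,q)$. Put $\mathcal X:=\{X_{k+1},\ldots,X_n\}$.

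Suppose that $\mathcal Z\in\Gamma_1$ and that $\mathcal X$ avoids the ball of radius $2\rho$ about $X_1$. Let $j$ be the number of edges of $M$ between $\mathcal Z$ and $\mathcal X$; it is even. Each of these edges has length at least $\rho$ inside the ball. Delete these inner parts and the edges within $\mathcal Z$, and match the $j$ crossing points by Lemma~\ref{lem:elementary} in a cube of side $4\rho$. This gives
\begin{align*}
H_n-H(\mathcal X)\ge j\rho+\frac{(k-j)\rho}{8\sqrt d\,q}-16\sqrt d\,\rho\,j^{1-1/d}\ge\rho\Bigl(\frac{q^{d-1}}{8\sqrt d}-C\Bigr),
\end{align*}
where $C$ does not depend on $q$. Fix $q$ so that the right side is at least $\rho$. The set $\mathcal X$ meets the ball with probability at most $(4\varepsilon)^d$. Fix $\varepsilon$ so that this is at most $1/(4k)$. Using \eqref{eq:insert} and $H(\mathcal Z)\le\frac k2\operatorname{diam}\mathcal Z$, we obtain
\begin{align*}
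\E[H_n\mid\mathcal Z\in\Gamma_1]\ge\E H(\mathcal X)+\rho/2,\qquad
\E[H_n\mid\mathcal Z\in\Gamma_0]\le\E H(\mathcal X)+\rho/4.
\end{align*}

For one of the two families, say $\Gamma$, the conditional mean thus differs from $\E H_n$ by at least $\rho/8$. Let $N$ count the $k$-point subsets of the sample that lie in $\Gamma$. Then
\begin{align*}
|\Cov(H_n,N)|=\E N\cdot\bigl|\E[H_n\mid\mathcal Z\in\Gamma]-\E H_n\bigr|\ge cns.
\end{align*}
There are at most $Cn^{2k-i}$ pairs of $k$-subsets with $i\ge1$ common indices, and both members of such a pair lie in $\Gamma$ with probability at most $Cn^{-(2k-i-1)}$. Hence $\Var(N)\le Cn$, and Cauchy--Schwarz proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $s\ge1/d$, then $\kappa\le2s$ and Lemma~\ref{lem:lower-boundary} applies. If $s<1/d$, then $\kappa\le2/d$. Use Lemma~\ref{lem:lower-pairs} for $d\ge d_1$, and Lemma~\ref{lem:lower-clusters} for the finitely many $d<d_1$.
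\end{proof}

\appendix

\section{Kernel estimates}\label{app:kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $\Gamma$ be the operator on $L^2[0,1]$ with kernel $\gamma(x-y)$. It is positive semidefinite. We look for $h=e^f$ with $h\,\Gamma h=1$.

\medskip\noindent\emph{Existence and uniqueness.}
This part is classical \cite{Nowosad}. By Birkhoff's theorem \cite{Birkhoff}, an integral operator on $[0,1]$ with a continuous, strictly positive kernel strictly contracts the metric $\operatorname{osc}\log(h/\tilde h)$ on positive continuous functions modulo scalars. Hence $h\mapsto1/\Gamma h$ has a fixed ray, and a suitable element of this ray solves the equation. It is smooth because $\Gamma h$ is. If $h$ and $\tilde h$ are two solutions, then
\begin{align*}
0\le\langle h-\tilde h,\Gamma(h-\tilde h)\rangle=-\int\frac{(h-\tilde h)^2}{h\tilde h},
\end{align*}
so $h=\tilde h$.

\medskip\noindent\emph{Uniform bounds.}
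For an interval $S\subset[0,1]$ of length $\sigma$,
\begin{align*}
\sigma=\int_Sh\,\Gamma h\ge\frac c\sigma\Bigl(\int_Sh\Bigr)^2.
\end{align*}
Thus $\int_Sh\le C\sigma$, which gives $\Gamma h\le C$ and $h\ge c$. Since $\Gamma1\ge c$, we then get $\Gamma h\ge c$ and $h\le C$.

\medskip\noindent\emph{Decay away from the boundary.}
The function $g:=1-\Gamma1$ satisfies $|g|+\sigma|g'|\le Ce^{-\delta/\sigma}$, and $q:=h-1$ solves $q/h+\Gamma q=g$. Put $\tilde q:=q/\omega$. Multiplying by $q/\omega^2$ and integrating gives
\begin{align*}
\int\frac{\tilde q^2}h+\langle\tilde q,\omega^{-1}\Gamma(\omega\tilde q)\rangle=\langle\tilde q,g/\omega\rangle\le C\sqrt\sigma\,\|\tilde q\|.
\end{align*}
The kernel of $\omega^{-1}\Gamma\omega-\Gamma$ is bounded in absolute value by $\gamma(x-y)(e^{\alpha|x-y|/\sigma}-1)$, so this operator has norm at most $C\alpha$. Since $\Gamma\ge0$, the left side is at least $(c-C\alpha)\|\tilde q\|^2$. For a small universal $\alpha$ we conclude that $\|\tilde q\|\le C\sqrt\sigma$. By Cauchy--Schwarz,
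\begin{align*}
|\Gamma q(x)|+\sigma|(\Gamma q)'(x)|\le\omega(x)\int\gamma(x-y)\Bigl(1+\frac{|x-y|}\sigma\Bigr)e^{\alpha|x-y|/\sigma}|\tilde q(y)|\,dy\le C\omega(x).
\end{align*}
As $e^{-f}=1-g+\Gamma q$ lies in $[c,C]$, this proves (i).

\medskip\noindent\emph{The remaining claims.}
Let $\nu(x)$ be the variance of the density $k(x,\cdot)$. The bound $k\le C\gamma\le C/\sigma$ implies $c\sigma^2\le\nu\le C\sigma^2$. Differentiating $e^{-f}=\Gamma h$ gives
\begin{align*}
x-T(x)=\sigma^2f'(x),\qquad T'=\nu/\sigma^2,\qquad \partial_y^2\log k(x,y)=f''(y)-\sigma^{-2}=-\nu(y)/\sigma^4,
\end{align*}
which proves (ii).

Next, $|h(x)h(y)-1|\le C(\omega(x)+\omega(y))$ and $\int\omega\le C\sigma$. Therefore
\begin{align*}
\iint(x-y)^2k=\int_\R(1-|z|)_+z^2\gamma(z)\,dz+O(\sigma^3)=\sigma^2+O(\sigma^3).
\end{align*}
The estimate for $I$ follows from $I=2\int f-\frac1{2\sigma^2}\iint(x-y)^2k-\frac12\log(2\pi\sigma^2)$. Finally, as $\sigma$ ranges over a compact subset of $(0,1/4]$, the functions $f$ are uniformly bounded and equicontinuous by (i). Compactness and uniqueness show that $f$, and hence $I$, is continuous in $\sigma$.
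\end{proof}

\section{Pairs of small reduced cost}\label{app:pairs}

Positive semidefiniteness shows that $K$ gives mass at least $\vol(S)^2$ to $S\times S$. This is not enough for Lemma~\ref{lem:pairs}, because under $K$ the reduced cost fluctuates on the scale $\sqrt d$. We use $K$ on a first block of coordinates only, and cancel its fluctuation by adjusting the distance in the second block.

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Put $t:=u\sqrt a$ and $m:=\min\{d,\lceil ud/\sqrt a\rceil\}$. Since $d/\sqrt a\le m\le2ud/\sqrt a$ and $u\le\sqrt d$, we have
\begin{align}\label{eq:block}
1\le u\le t,\qquad m\sigma\le Ct,\qquad \frac{du}m\le t,\qquad \frac tm\le\max\Bigl\{\frac{u\sqrt a}d,\frac ad\Bigr\}\le\sqrt\kappa.
\end{align}
A large universal constant $A$ will be chosen at the end, and $\kappa_0$ is taken small in terms of $A$. The constants $c,C$ below do not depend on $A$.

Write $x=(x',x'')$ with $x'\in[0,1]^{d-m}$ and $x''\in Q'':=[0,1]^m$, and factor $K=K'K''$ accordingly. If $m=d$, the first block is a single point and $K'=1$.

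\medskip\noindent\emph{The first block.}
Call $x''$ \emph{typical} if $\sum_l\omega(x_l'')\le C_3t$. We have $\int_{Q''}\exp(\sum_l\omega(x_l''))\,dx''\le e^{Cm\sigma}$. So for a large universal $C_3$, the atypical points have measure at most $e^{-u}/2$. Remove from $S$ all $x$ with $x''$ atypical, leaving $\vol(S)\ge e^{-u}/2$. Define
\begin{align*}
S(x',y')&:=\{z\in Q'':(x',z)\in S,\ (y',z)\in S\},\\
\xi(x',y')&:=\log K'(x',y')-(d-m)I.
\end{align*}
The operator $K'$ is positive semidefinite and fixes constants, so $\langle g,K'g\rangle\ge(\int g)^2$. Apply this to $g=\one_S(\cdot,z)$ and integrate over $z$ to get
\begin{align*}
\iint\vol(S(x',y'))\,K'(x',y')\,dx'\,dy'\ge\vol(S)^2\ge e^{-2u}/4.
\end{align*}
Under the probability density $K'$ on pairs, $\xi$ is a sum of at most $d$ independent centered variables. They are uniformly subexponential by Lemma~\ref{lem:kernel}(i). By Bernstein's inequality, $|\xi|\le C\sqrt{du}$ outside a set of probability $e^{-2u}/16$. Hence the set
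\begin{align*}
\mathcal A:=\bigl\{(x',y'):\vol(S(x',y'))\ge e^{-2u}/8,\ |\xi(x',y')|\le C\sqrt{du}\bigr\}
\end{align*}
satisfies $\iint_{\mathcal A}K'\ge e^{-2u}/16$.

\medskip\noindent\emph{The radius in the second block.}
Fix $(x',y')\in\mathcal A$, put $S'':=S(x',y')$, and define $\rho>0$ by
\begin{align*}
\rho^2:=m\sigma^2+2\sigma^2(\xi+At).
\end{align*}
By \eqref{eq:block}, if $\kappa_0$ is small then $|\xi+At|\le m/4$ and $(\xi+At)^2/m\le Ct$. If $x'',y''\in S''$ and $|x''-y''|\le\rho$, typicality and Lemma~\ref{lem:kernel} give
\begin{align*}
-\log K''(x'',y'')\le\frac{\rho^2}{2\sigma^2}+\frac m2\log(2\pi\sigma^2)+Ct\le-mI+\xi+(A+C)t.
\end{align*}
Consequently,
\begin{align}\label{eq:cheap}
b(x,y)=mI-\xi-\log K''(x'',y'')\le(A+C)t.
\end{align}
On the other hand, \eqref{eq:stirling} and the inequality $\log(1+z)\ge z-z^2$ for $|z|\le1/2$ give
\begin{align*}
\log\vol(B^m_\rho)\ge-mI+\xi+(A-C)t-\tfrac12\log d.
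\end{align*}
Since $dI=\log n-\frac12\log d$, this says that
\begin{align}\label{eq:ballvolume}
\vol(B^m_\rho)\ge K'(x',y')\,e^{(A-C)t}/n.
\end{align}

\medskip\noindent\emph{Counting pairs in the second block.}
Let $\mathsf B$ be convolution on $\R^m$ with the uniform probability measure on $B^m_\rho$. We first show that $\mathsf B\one_{Q''}\ge e^{-Ct}$ at every typical point $x''$.

Let $Z\sim N(0,4\sigma^2\,\mathrm{Id}_m)$. If $x''+Z\in Q''$ and $|Z|\ge\rho$, then the segment of length $\rho$ from $x''$ in the direction of $Z$ lies in $Q''$. The $l$th coordinate of $x''+Z$ leaves $[0,1]$ with probability at most $\min\{1-c,C\omega(x_l'')\}$. Since $\rho^2\le2m\sigma^2$ and $t/m$ is small,
\begin{align*}
\mathsf B\one_{Q''}(x'')\ge\Pp(x''+Z\in Q'')-\Pp(|Z|<\rho)\ge e^{-Ct}-e^{-cm}\ge\tfrac12e^{-Ct}.
\end{align*}

The Fourier multiplier of $\mathsf B$ takes the values $\Gamma(\nu+1)(2/z)^\nu J_\nu(z)$, $z>0$, where $\nu=m/2$, $J_\nu$ is the Bessel function, and $\Gamma$ is now the gamma function. We have $|J_\nu|\le1$, and $J_\nu>0$ on $(0,\nu]$; see \cite[Sections~13.42 and~15.3]{Watson}. So the multiplier is at least $-\eta$, where $\eta:=\Gamma(\nu+1)(2/\nu)^\nu\le Ce^{-cm}$ by Stirling's formula. Cauchy--Schwarz for the positive semidefinite operator $\mathsf B+\eta$ gives
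\begin{align*}
\bigl(\langle\one_{S''},\mathsf B\one_{S''}\rangle+\eta\bigr)(1+\eta)\ge\langle\one_{S''},\mathsf B\one_{Q''}\rangle^2\ge e^{-Ct}.
\end{align*}
Using again that $t/m$ is small, we get $\langle\one_{S''},\mathsf B\one_{S''}\rangle\ge e^{-Ct}$.

By \eqref{eq:ballvolume}, the pairs in $S''\times S''$ at distance at most $\rho$ therefore have volume at least $K'(x',y')e^{(A-C)t}/n$. Integrating over $\mathcal A$ and using \eqref{eq:cheap}, we obtain
\begin{align*}
\vol\bigl\{(x,y)\in S\times S:b(x,y)\le(A+C)t\bigr\}\ge e^{(A-C)t}/n.
\end{align*}
Taking $A:=C+2$ and $C_1:=A+C$ proves the lemma.
\end{proof}

\end{document}
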